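# Fit-independent evaluation of thermal and flow models applied to $p_t$ spectrum data from $p$-$p$ collisions at the large hadron collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis and blast-wave descriptions of $p$-$p$ spectra have previously been rejected one fit at a time, which leaves open whether another flow profile or temperature distribution would succeed. The present study tests the entire class of such models. Any superposition of thermal or Tsallis sources common to two hadron species is shown to obey an exact inequality among five spectrum values. The inequality contains no temperature, profile or normalization and gives a lower bound on the largest transverse source speed. Published parametrizations of 7 TeV $p$-$p$ spectra require at least $0.974c$ (CMS, $K^0_S$ and $\Lambda$) and $0.987c$ (ALICE, kaons and protons), whereas blast-wave fits to small systems give about $0.8c$. Every model in the class with speeds up to $0.85c$ misses some spectrum value at $p_t\le10$ GeV/c by a factor of at least 1.48 and 1.59, respectively. A second inequality holds for boost-invariant blast-wave and Tsallis blast-wave models with no speed limit. It excludes every flow profile unless the proton/kaon ratio rises back above its integrated value beyond 20 GeV/c. Flow accompanied by a separate jet component is constrained but not excluded.

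## I. Introduction

The ALICE collaboration has published high-statistics $p_t$ spectra from 5 and 13 TeV $p$-$p$ collisions [1], to which Tsallis and blast-wave (BW) models were fitted in Ref. [2]. Trainor [3] evaluated those fits with Z-scores and rejected both in favor of a two-component (soft + hard) model (TCM). He later reached the same conclusion for BW fits to identified-hadron spectra from $p$-Pb [4] and 13 TeV $p$-$p$ [5] collisions.

Those rejections concern particular functions with particular parameter values, and the models are easily generalized. The BW model [6] has been given a Tsallis rest-frame distribution (TBW) [7] and has been combined with power-law terms [8,9]. Temperature fluctuations generate a Tsallis tail [10], as does a broad velocity distribution of thermal clusters [11]. Tsang and Xu [12] recently improved TBW fits to $A$-$A$ data, at fixed linear flow profile, by letting Tsallis parameter $q$ depend on hadron mass. No finite sequence of fits can exhaust such possibilities.

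The relevant data feature is well known. Stationary thermal sources give $m_t$ scaling and flow breaks it [6,13]. In $p$-$p$ collisions meson $m_t$ spectra are harder than baryon spectra [14], and the $\Lambda/K^0_S$ ratio falls at higher $p_t$ [15]. To my knowledge that feature has not been converted into a constraint valid for arbitrary flow and temperature distributions.

The present study derives two such constraints and extends the Z-score from a single fit to a model class. The tools (Hölder's inequality and stochastic ordering [16]) are standard. Because the method compares two masses it is applied to identified hadrons rather than to the data of Ref. [1]. All numerical results are hand evaluations of published parametrizations.

Section II defines the model class and Sec. III introduces the data. Section IV derives and applies the speed bound. Section V treats flow with no speed limit. Section VI considers systematic uncertainties. Discussion and summary follow in Secs. VII and VIII.

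## II. Common-source spectrum models

### A. Model definition

Let $\rho_i(p_t)=d^2n_i/p_tdp_tdy_z$, with $i=L$ for a lighter species of mass $m$ and $i=H$ for a heavier species of mass $M$. Units with $c=1$ are used in formulas. A *common-source model* has the form

$$
\rho_i(p_t)=c_i\int d\mu\; m_{ti}^{\,j}\int_0^{2\pi}\frac{d\phi}{2\pi}\,
f\big(\gamma_t[m_{ti}\cosh\eta-\beta_tp_t\cos\phi]\big). \tag{1}
$$

The $c_i>0$ are free normalizations and $\mu$ is any positive measure on sources, the same for both species. Each source has its own transverse speed $\beta_t$ with Lorentz factor $\gamma_t$, rapidity $\eta$ relative to the hadron, and exponent $j\in\{0,1\}$. Each also has its own rest-frame distribution $f(x)$, required only to be positive, nonincreasing and log-convex for $x\ge m$. The class with all $\beta_t\le\beta$ is denoted by $\mathcal C_\beta$.

The Boltzmann function $e^{-x/T}$ and the Tsallis function $(1+x/nT)^{-n}$, with $q=1+1/n$, meet those conditions. The class therefore contains:

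- the Tsallis model of Refs. [2,3] for every $(q,T)$, with $\beta=0$;
- BW and TBW models with any profile, for which $j=1$ and $d\mu$ includes $\cosh\eta\,d\eta$;
- thermal-cluster models as in Ref. [11], for which $j=0$;
- all mixtures of these with species-independent weights, including correlated event-wise fluctuations of $T$, $q$ and flow.

Flow anisotropy and finite rapidity acceptance are absorbed into $\mu$.

### B. Model properties

Define $F_i=\rho_i/m_{ti}$. Equation (1) then reads $F_i(p_t)=c_i\Phi(m_{ti},p_t)$, with one function for both species:

$$
\Phi(E,p)=\int d\mu\,E^{\,j-1}\int_0^{2\pi}\frac{d\phi}{2\pi}\,
f\big(\gamma_t[E\cosh\eta-\beta_tp\cos\phi]\big). \tag{2}
$$

It is defined on the convex region $E\ge\sqrt{p^2+m^2}$, where the argument of $f$ is at least $m$. It has three properties.

**(a)** $\Phi(E,-p)=\Phi(E,p)$. This follows from $\phi\to\phi+\pi$.

**(b)** For points $X,Y$ in the region and $0\le\theta\le1$,

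$$
\Phi(\theta X+(1-\theta)Y)\le\Phi(X)^\theta\,\Phi(Y)^{1-\theta}. \tag{3}
$$

The integrand obeys Eq. (3) because $E^{j-1}$ and $f$ are log-convex and the argument of $f$ is linear in $(E,p)$. Hölder's inequality carries the result to the integral.

**(c)** $\Phi(E+\beta t,p+t)\le\Phi(E,p)$ for $t\ge0$, if both points lie in the region. The argument of $f$ changes by $\gamma_tt(\beta\cosh\eta-\beta_t\cos\phi)\ge0$, and $E^{j-1}$ does not increase.

## III. Spectrum data

Four pairs $(L,H)$ are considered. Dimensioned parameters are in GeV units.

**Set 1** is $K^0_S$ and $\Lambda$ from 7 TeV $p$-$p$ collisions, measured by CMS to 10 GeV/c. Table 2 of Ref. [15] describes them by $\rho\propto[1+(m_t-m_i)/nT]^{-n}$, with $(T,n)=(0.220,6.87)$ and $(0.292,9.3)$. Either spectrum alone belongs to $\mathcal C_0$, so any exclusion must come from the pair.

**Sets 2 and 3** are $(K^\pm,p)$ and $(K^{*0},p)$ from 7 TeV $p$-$p$ collisions. ALICE measured $K^\pm$ and $p$ to 20 GeV/c and $K^{*0}$ to 6 GeV/c. Table I of Ref. [17] describes them by $\rho=A(e^{-ap_t}+p_t/b)^{-n}$, with $(A,a,b,n)$ equal to

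- $(2.17,\,0.854,\,0.808,\,5.59)$ for $K^\pm$,
- $(0.303,\,0.79,\,1.07,\,5.37)$ for $K^{*0}$,
- $(0.604,\,0.602,\,1.210,\,6.86)$ for $p$.

Reference [17] prints the exponent as $+ap_t$, but the power-law tail described there requires the sign used here. The $K^{*0}$ is assigned its pole mass 0.8955.

**Set 4** is $K^0_S$ and $\Lambda$ from the most-central class of 5 TeV $p$-Pb collisions [18], as represented by the TCM:

$$\rho_i\propto\hat S_{0i}(m_t)+\tilde z_i\,x\nu\,\hat H_{0i}(y_t)\,y_t/(m_{t\pi}p_t).$$

The unit-normal model functions and their parameters are from Eqs. (6) and (7) and Tables I and II of Ref. [5], and $x\nu=0.188\times1.52$ is from Table I of Ref. [4].

## IV. Lower bound on source speed

### A. Speed-bound method

Choose momenta $p_0$ and $p_1<p_2$. Let $p_0'=\sqrt{p_0^2+M^2-m^2}$, so that $H$ at $p_0$ and $L$ at $p_0'$ have equal transverse mass $E_0$. Define the observables

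$$
D=\ln\frac{F_H(p_0)\,F_L(p_2)}{F_L(p_0')\,F_H(p_2)},\qquad
S=\ln\frac{F_L(p_1)}{F_L(p_2)}. \tag{4}
$$

$D$ measures the fall of the heavy/light ratio and $S$ the fall of the lighter spectrum. Normalizations cancel in both. The required kinematic quantities are

$$
\Delta=m_{tH}(p_2)-m_{tL}(p_2),\quad
\delta m_t=m_{tL}(p_2)-m_{tL}(p_1),\quad
\delta p=p_2-p_1.
$$

**First result.** *If $\beta<\delta m_t/\delta p$, every model in $\mathcal C_\beta$ satisfies*

$$
G\equiv D-\kappa S\le0,\qquad
\kappa=\frac{\Delta}{\delta m_t-\beta\,\delta p}. \tag{5}
$$

*Spectra with $D>0$ and $S\ge0$ can therefore belong to $\mathcal C_\beta$ only if*

$$
\beta\ \ge\ \beta_{\min}=\frac{\delta m_t-\Delta\,S/D}{\delta p}. \tag{6}
$$

For the derivation denote the five points in the $(E,p)$ plane by $H_0,L_0,L_1,L_2,H_2$.

*Step 1.* The point $H_0=(E_0,p_0)$ lies on the segment joining $(E_0,-p_0')$ and $L_0=(E_0,p_0')$. By (a) $\Phi$ has the same value at both ends, and (b) then gives

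$$
\Phi(H_0)\le\Phi(L_0). \tag{7}
$$

*Step 2.* Put $\theta=1/(1+\kappa)$ and $X=\theta H_2+(1-\theta)L_1$. Since $\theta\Delta=(1-\theta)(\delta m_t-\beta\,\delta p)$,

$$
L_2-X=\big((1-\theta)\delta m_t-\theta\Delta,\ (1-\theta)\delta p\big)=(1-\theta)\,\delta p\,(\beta,1).
$$

Properties (c) and (b) give $\Phi(L_2)\le\Phi(X)\le\Phi(H_2)^\theta\Phi(L_1)^{1-\theta}$. Taking logarithms and using $(1-\theta)/\theta=\kappa$,

$$
\ln[\Phi(L_2)/\Phi(H_2)]\le\kappa S. \tag{8}
$$

*Step 3.* Because the $c_i$ cancel,

$$D=\ln[\Phi(H_0)/\Phi(L_0)]+\ln[\Phi(L_2)/\Phi(H_2)].$$

Equations (7) and (8) give Eq. (5), and solving for $\beta$ gives Eq. (6). If instead $\beta\ge\delta m_t/\delta p$, Eq. (6) holds trivially. That completes the derivation.

Physically, two species at the same large $p_t$ differ in energy only by the small amount $\Delta$. A source can suppress one strongly relative to the other, while producing a slowly falling spectrum, only if it moves almost as fast as the hadrons.

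### B. Z-score for a model class

$G$ is linear in the five values of $\ln F$. In the order $(H_0,L_0,L_1,L_2,H_2)$ its coefficients are

$$
\mathbf a=(1,\,-1,\,-\kappa,\,1+\kappa,\,-1).
$$

Let $G>0$ now denote the data value and let $r_k=\ln(\text{data}/\text{model})_k$. Equation (5) implies $\mathbf a\cdot\mathbf r\ge G$ for every model in $\mathcal C_\beta$. Since $\sum_k|a_k|=4+2\kappa$, the model must miss at least one of the five values by a factor no smaller than

$$
R=\exp[G/(4+2\kappa)]. \tag{9}
$$

If $V$ is the covariance matrix of the logarithmic data, the Cauchy-Schwarz inequality gives

$$
\chi^2=\mathbf r^TV^{-1}\mathbf r\ \ge\ Z^2,\qquad
Z=G/\sqrt{\mathbf a^TV\mathbf a}. \tag{10}
$$

Padding $\mathbf a$ with zeros shows that the same bound applies to the $\chi^2$ of the complete spectra. It holds for the best possible fit, whatever the number of parameters.

### C. Speed-bound results

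Table I lists the inputs. All momenta lie within the measured ranges.

**Table I.** Momenta (GeV/c) and values of $-\ln\rho$, up to one constant per species.

| Set | $p_0$ | $p_0'$ | $p_1$ | $p_2$ | $H_0$ | $L_0$ | $L_1$ | $L_2$ | $H_2$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.5 | 1.117 | 7 | 9 | 0.359 | 2.692 | 11.475 | 13.000 | 12.725 |
| 2 | 0.5 | 0.942 | 8 | 10 | 0.978 | 2.672 | 12.816 | 14.063 | 14.490 |
| 3 | 0.5 | 0.573 | 2.5 | 3 | 0.978 | 0.850 | 4.867 | 5.712 | 6.669 |
| 4 | 2 | 2.235 | 5 | 7 | 1.038 | 2.873 | 7.267 | 9.253 | 8.334 |

Table II shows the resulting bounds. The reference speed $\beta=0.85$ exceeds all surface speeds (0.77 to 0.84) implied by the BW fits to $p$-Pb data in Ref. [18].

**Table II.** Speed bounds, with $\delta m_t$ and $\Delta$ in GeV. The last four columns refer to $\beta=0.85$. $Z$ assumes an independent 15% uncertainty on each of the five values.

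| Set | $\delta m_t$ | $\Delta$ | $S$ | $D$ | $\beta_{\min}$ | $\kappa$ | $G$ | $R$ | $Z$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 1.9961 | 0.0551 | 1.775 | 2.064 | **0.974** | 0.186 | 1.73 | 1.48 | 5.5 |
| 2 | 1.9970 | 0.0317 | 1.469 | 2.124 | **0.987** | 0.107 | 1.97 | 1.59 | 6.4 |
| 3 | 0.4753 | 0.0125 | 1.010 | 0.832 | 0.920 | 0.249 | 0.58 | 1.13 | 1.8 |
| 4 | 1.9930 | 0.0707 | 2.320 | 0.927 | 0.908 | 0.241 | 0.37 | 1.08 | 1.1 |

Sets 1 and 2 come from different experiments and involve different baryons. They violate Eq. (5) by factors $e^G\approx5.7$ and $7.1$, and require sources with $\gamma_t\ge4.4$ and $6.3$. For $\beta=0$, which includes every Tsallis fit with common $(q,T)$, $R$ rises to 1.64 and 1.68.

Set 3 uses only $p_t\le3$ GeV/c, and set 4 concerns high-multiplicity events. Both point in the same direction, but neither is significant at the assumed uncertainty.

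Little improvement on Eq. (6) is possible from the same five values. Consider one BW source, with $\Phi\propto I_0(\gamma_t\beta_tp/T)\,K_1(\gamma_tE/T)$. At $L_1$, $L_2$ and $H_2$ of set 1 the Bessel arguments below exceed 250, so that

$$\Phi\propto(pE)^{-1/2}\exp[-\gamma_t(E-\beta_tp)/T]$$

to high accuracy. The values $\gamma_t/T\approx37.4$ GeV$^{-1}$ and $\beta_t\approx0.978$ reproduce $S$ and give $\ln[\Phi(L_2)/\Phi(H_2)]=D$. That source supplies about 0.1% of the yield at $L_0$. A stationary source with $T=0.1$ GeV can supply the rest. It saturates Eq. (7) and is negligible at $p_1$ and $p_2$. The smallest speed compatible with those five values thus lies between 0.974 and about 0.978.

### D. Summary

No choice of temperatures, Tsallis exponents, flow profiles or fluctuations allows a common source with conventional flow speeds to describe sets 1 or 2. The conclusion uses no spectrum value above 10 GeV/c.

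## V. Mass ordering for arbitrary flow

### A. Mass-ordering method

Equation (6) could be met by extending a flow profile toward the speed of light. This section examines that option for BW, TBW and cluster models.

Let all sources share one value of $j$ and one distribution $f(x)=\int d\lambda(b)\,e^{-bx}$, with $\lambda$ a positive measure on $b>0$. Boltzmann and Tsallis functions have that form [10]. Assume boost invariance, $d\mu=d\mu_t(\beta_t)\cosh^j\!\eta\,d\eta$, with $\mu_t$ *arbitrary* on $[0,1)$. Yields $N_i$ and mean $p_t$ are assumed finite.

**Second result.** *For every nonnegative, nondecreasing, convex function $\Psi$, averages over the unit-normal spectra satisfy*

$$
\langle\Psi(p_t)\rangle_H\ \ge\ \langle\Psi(p_t)\rangle_L. \tag{11}
$$

*Step 1.* Take the flow along the $x$ axis and put $u=\gamma_t\beta_t$. For $j=1$ the relation $m_t\cosh\eta\,d\eta=dp_z$ shows that a source emits with weight $f(\gamma_tp^0-up_x)\,d^3p$, where $p^0$ is the hadron energy.

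Write $f(x)=\int_x^\infty[-f'(\epsilon)]\,d\epsilon$ and $k=\sqrt{\epsilon^2-m_i^2}$. The region $\gamma_tp^0-up_x\le\epsilon$ is the ellipsoid

$$
(p_x-u\epsilon)^2/\gamma_t^2+p_y^2+p_z^2\le k^2,
$$

with volume $4\pi\gamma_tk^3/3$. The transverse momentum can therefore be represented as

$$
\vec p_t=(u\epsilon+\gamma_tkw_x,\ kw_y), \tag{12}
$$

where $\beta_t$, $\vec w$ and $k$ are independent. The speed has weight $\gamma_t\,d\mu_t$ and $\vec w$ is uniform in the unit ball, both independent of mass. The density of $k$ is proportional to $k^4h(k^2+m_i^2)$, with $h(s)=-f'(\sqrt s)/\sqrt s$.

For $j=0$ the weight $f\,d^3p/p^0$ is Lorentz invariant, and Eq. (12) is the boost of a rest-frame momentum $k\vec w$. The speed then has weight $d\mu_t$ and $\vec w$ is uniform on the unit sphere. The density of $k$ is proportional to $k^2h(k^2+m_i^2)$, with $h(s)=f(\sqrt s)/\sqrt s$.

*Step 2.* In both cases $h$ is a positive superposition of the log-convex functions $e^{-b\sqrt s}/\sqrt s$ and is therefore log-convex. Hence $h(k^2+M^2)/h(k^2+m^2)$ is nondecreasing in $k$. The difference of the two normalized densities changes sign at most once, from negative to positive. Every nondecreasing function of $k$ thus has a mean at least as large for $H$ as for $L$.

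*Step 3.* At fixed $\beta_t$ let $g(\epsilon,k)$ be the average of $\Psi(|\vec p_t|)$ over $\vec w$, with $\epsilon$ and $k$ in Eq. (12) treated as independent real variables. The function $g$ is convex because $\vec p_t$ is linear in $(\epsilon,k)$. It is even in $k$ by the symmetry $\vec w\to-\vec w$. It is also unchanged when both variables change sign, and so is even in $\epsilon$.

An even convex function is nondecreasing on the positive axis. Therefore $g(\sqrt{k^2+m_i^2},k)$ is nondecreasing in both $k$ and $m_i$. Applying step 2 and averaging over $\beta_t$ gives Eq. (11).

The result extends to species-dependent Tsallis parameters with $T_H\ge T_L$, $q_H\ge q_L$ and $T_L\le m$. The logarithmic slopes of $f$ and $-f'$ have magnitude $(n+j)/(nT+x)$ for $j=0$ and 1, respectively. That magnitude decreases with $T$ and, for $x\ge T$, does not decrease with $n$. The ratio $h_H(s)/h_L(s)$ is then nondecreasing for $s\ge m^2$, and step 2 is preserved.

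### B. Mass-ordering results

Choosing $\Psi=\max(p_t-P,0)$ gives, for every threshold $P$,

$$
\int_P^\infty dp_t\,p_t\,(p_t-P)\,\rho_L(p_t)\left[\frac{\rho_H(p_t)}{\rho_L(p_t)}-\frac{N_H}{N_L}\right]\ge0. \tag{13}
$$

The heavy/light ratio thus cannot fall below its integrated value and remain there.

For set 1 the integrated ratio is $0.696/1.329=0.52$ [15], whereas the spectrum ratio is 0.43 at 7 GeV/c and 0.29 at 9 GeV/c. For set 2 the integrated ratio is about 0.43 [19], whereas the spectrum ratio is 0.34 at 6 GeV/c, 0.18 at 10 GeV/c and about 0.1 at 20 GeV/c. With $P=7$ GeV/c the integrand of Eq. (13) is negative over the whole remaining acceptance in both cases.

### C. Summary

A model of this type that matches set 2 must predict a proton/kaon ratio returning above 0.43 beyond 20 GeV/c. If there is no such reversal, every flow profile is excluded.

Under the same condition, a higher temperature for the heavier species does not help. A TBW model with common $T\le m$ and common flow must have $q_H<q_L$, whatever its profile. That is the sign found empirically for $A$-$A$ data in Ref. [12].

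## VI. Systematic uncertainties

### A. Data representation

The inequalities are exact, but Table II rests on smooth parametrizations rather than on bin contents. The 15% uncertainty is an assumed allowance, and $Z$ varies inversely with it. Sets 1 and 2 retain $Z\ge3$ for allowances up to 27% and 31%.

For comparison, CMS quotes point-to-point systematic uncertainties of 5.9% for $K^0_S$ and 10.7% for $\Lambda$. Those alone give $Z=9.8$ if independent and $Z\ge4.9$ for any correlations. They omit statistical errors and fit residuals. The CMS fits have $\chi^2/\nu=50/21$ and $128/21$ with statistical errors only. The fits in Ref. [17] are typically accurate to 10%, except for charged kaons, where the data show a step near 6 GeV/c.

Errors that are constant for each species cancel in $G$. A factor-2 error in the double ratio $e^D$ would lower $\beta_{\min}$ only to 0.962 and 0.982 for sets 1 and 2, although it would remove the violations in sets 3 and 4. That factor exceeds the effect of the proton inefficiency proposed in Ref. [5], which would be 1.7 for set 2.

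### B. Model assumptions

Quantum statistics changes kaon spectra by at most 6%, and baryon spectra by less than 1%, for $T\le170$ MeV and zero chemical potential.

The weight $m_t$ in Eq. (1) may be replaced by $W=m_t+sp_t\cos\phi$ with $0\le s\le1$. That form describes a spacelike freezeout surface on which outer layers decouple first.

- Equation (7) survives. Pairing $\phi$ with $\phi+\pi$ shows that the added term is nondecreasing in $p_t$ at fixed $m_t$.
- Equation (8) survives with $F=\rho/p_t$ at $L_1$, $L_2$ and $H_2$. At each $\phi$ the factor $W/p_t$ is smallest at $L_2$, so the inequality of step 2 in Sec. IV A holds for the integrand, and Hölder's inequality again applies.

The resulting changes in $D$ and $S$ are below 0.01 for sets 1 and 2. Other freezeout surfaces and viscous corrections are not covered.

Resonance decays are absent from Eq. (1), as they are from the models tested in Ref. [3]. To restore $\beta=0.85$ their $p_t$-dependent contributions would have to account for the full factors 5.7 and 7.1. They have not been calculated here, so BW models with decay feed-down [20] are subject only to Eq. (14) below.

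## VII. Discussion

### A. How much of a spectrum can a slow common source supply?

Suppose the data are the sum of a model in $\mathcal C_\beta$ and an arbitrary nonnegative remainder, such as jets or decays. Let $x_k\le1$ be the fraction supplied by the model at point $k$. Equation (5) applied to the model gives $G+\sum_ka_k\ln x_k\le0$. Terms with $a_k<0$ are nonnegative and may be dropped, leaving

$$
x_{H_0}\,x_{L_2}^{1+\kappa}\le e^{-G}. \tag{14}
$$

For $\beta=0.85$ the right side is 0.18 for set 1 and 0.14 for set 2. No shape has been assumed for either component.

If the remainder consists of faster common sources with the same $c_H/c_L$, Eq. (7) holds for the total spectrum and $x_{H_0}$ drops out. Then at least 76% of $K^0_S$ at 9 GeV/c, and 83% of charged kaons at 10 GeV/c, come from sources faster than $0.85c$.

### B. Implications for collectivity

Within the assumptions above, the spectra require either very fast sources or production that distinguishes hadron species beyond an overall normalization. Jet fragmentation offers both. The TCM accommodates the data through species-dependent soft and hard components, but the present results do not single it out from other multicomponent models [8].

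Nor do they show that radial flow is absent. Equation (14) permits a flowing source at low $p_t$ together with jets at higher $p_t$. Set 3 suggests that Eq. (5) may also fail within the usual BW fit interval. Establishing that would require bin-level data with covariances, which could be inserted directly into Eq. (10).

## VIII. Summary

Earlier Z-score studies rejected individual Tsallis and blast-wave fits to $p$-$p$ spectra. The present study extends the test to all common-source superpositions of those models. Five spectrum values bound the largest source speed from below, and also bound the best attainable $\chi^2$, with no fitting.

Published parametrizations of 7 TeV spectra from two experiments require speeds of at least $0.974c$ and $0.987c$. Every common-source model with speeds up to $0.85c$ misses them by a factor of at least 1.48 and 1.59. The corresponding class Z-scores are 5.5 and 6.4 for an assumed 15% uncertainty per point.

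Removing the speed limit does not rescue boost-invariant BW or TBW models, unless the baryon/kaon ratio reverses its trend beyond the measured range.
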